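\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Alt}{\mathsf{Alt}}
\newcommand{\Sym}{\mathsf{Sym}}
\newcommand{\Sub}{\mathsf{Sub}}
\newcommand{\GL}{\mathsf{GL}}
\newcommand{\define}[1]{\textbf{#1}}

\title{Amenable LERF groups that are not permutation stable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct finitely generated amenable groups that are LERF, and even product separable,
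but are not permutation stable. This answers a question of Becker, Lubotzky and Thom.
The obstruction is an intersectional IRS that cannot be approximated by finite index subgroups.
The same groups separate very flexible stability from flexible stability.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Finite index subgroups and IRSs}

There are two natural senses in which a finitely generated group $\Gamma$ may have
``enough'' subgroups of finite index.

The first is topological. The group is \define{LERF}, or \define{subgroup separable}, if every finitely
generated subgroup is an intersection of finite index subgroups. Equivalently, the finite index
subgroups are dense in the space $\Sub(\Gamma)$ of all subgroups \cite{GKM16}.
Free groups are the classical example \cite{Hall49}. They have a much stronger property \cite{RZ93}:
they are \define{product separable}, meaning that every product $H_1 \cdots H_r$ of finitely generated
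subgroups is closed in the profinite topology.

The second is probabilistic. An \define{invariant random subgroup}, or \define{IRS} \cite{AGV14},
is a conjugation invariant probability measure on $\Sub(\Gamma)$.
It is \define{co-sofic} if it is a weak$^*$ limit of IRSs supported on finite index subgroups.
One may ask that every IRS be co-sofic.

For non-amenable groups the first property does not imply the second: by the negative solution
of the Aldous--Lyons conjecture \cite{BCLV24, BCV25}, free groups have IRSs that are not co-sofic.
This paper is about the amenable case, where the second property is a statement about almost actions.

\subsection{Permutation stability}

Let $S$ be a finite generating set of $\Gamma$, and let $\F_S$ be the free group on $S$.
An \define{asymptotic action} of $\Gamma$ is a sequence of finite $\F_S$-sets $\Omega_m$ such that,
for every word $w$ that is trivial in $\Gamma$, the proportion of points of $\Omega_m$ fixed by $w$ tends to $1$.
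A \define{correction} of it is a sequence of finite $\Gamma$-sets $\Omega'_m$, containing $\Omega_m$ as subsets,
such that for every $s \in S$ the two actions of $s$ agree on all but $o(|\Omega_m|)$ points of $\Omega_m$.

\begin{definition}
The group $\Gamma$ is
\begin{itemize}
\item \define{permutation stable} if every asymptotic action has a correction with $\Omega'_m = \Omega_m$,
\item \define{flexibly stable} if every asymptotic action has a correction with $|\Omega'_m| / |\Omega_m| \to 1$,
\item \define{very flexibly stable} if every asymptotic action has a correction.
\end{itemize}
\end{definition}

See \cite{AP15, GR09} for the first notion and \cite{BL20, Ioana20} for the other two.
Replacing permutations by unitary matrices, with the normalized Hilbert--Schmidt distance,
the first notion becomes \define{Hilbert--Schmidt stability}.

Becker, Lubotzky and Thom \cite{BLT19} proved that a finitely generated amenable group is permutation stable
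if and only if all its IRSs are co-sofic. They deduced that virtually polycyclic groups, which are LERF, are stable.
They also showed that Abels' solvable group is not stable, although it is residually finite.
The reason is a finitely generated subgroup that is not profinitely closed.
This led them to the following.

\begin{question}[\cite{BLT19}] \label{q:BLT}
Is every finitely generated amenable LERF group permutation stable?
\end{question}

Later results were consistent with a positive answer.
The lamplighter group $(\Z/2) \wr \Z$ is LERF \cite{Cornulier06} and stable \cite{LL22a}.
The Grigorchuk group is LERF \cite{GW03} and stable \cite{Zheng19}.
Closest to our examples are the groups of B.~H.~Neumann \cite{Neumann37}, which are diagonal products of
finite alternating groups. These are stable too \cite{LL22b}, as are the related diagonal products
studied in \cite{AL26, Bradford26}.

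We show that the answer is negative, even if LERF is strengthened to product separability.

\begin{theorem} \label{thm:main}
There are continuum many pairwise non-isomorphic finitely generated groups $\Gamma$ such that:
\begin{itemize}
\item $\Gamma$ is (locally finite)-by-$\Z$, and in particular amenable.
\item $\Gamma$ is product separable, and in particular LERF.
\item $\Gamma$ is not permutation stable. It is also neither flexibly stable nor Hilbert--Schmidt stable.
\end{itemize}
\end{theorem}

Our starting point is the method by which Ron-George and Yadin \cite{RY21}, following Hartman and Yadin \cite{HY18},
realize entropy values. They intersect a Bernoulli-$p$ random set of conjugates of a subgroup $K$.
The resulting \emph{intersectional IRS} contains an element $g$ with probability $(1-p)^{\|g\|_K}$,
for a conjugation invariant norm $\|\cdot\|_K$.
Their subgroups come from Schreier graphs in which a prescribed finite piece is glued to simple pieces
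that govern the behavior at large scale.

We use both parts of this method.
{\bf Step I} is to observe that an intersectional IRS distinguishes elements of different norms.
So it cannot be co-sofic if two such elements are conjugate in every finite quotient.
{\bf Step II} is to build a product separable group that contains such a pair.
Here each instance of separability is witnessed by a prescribed finite piece of a Schreier graph.
We glue this piece to a long loop, which forces the permutation group to be a full alternating group.
In that group, conjugacy of our two elements is a matter of cycle type.

The groups we obtain map onto the wreath product $\Lambda = \Alt(5) \wr \Z$.
We can say exactly which IRSs of $\Lambda$ become co-sofic when pulled back.

\begin{theorem} \label{thm:IRS}
Let $\Gamma$ be one of the groups constructed for Theorem \ref{thm:main}, and let $L \lhd \Lambda$ be the lamp group.
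The pull-back to $\Gamma$ of an IRS $\nu$ of $\Lambda$ is co-sofic if and only if
$\nu$-almost every subgroup is trivial or contains $L$.

Specifically, the intersectional IRS $\lambda_p$ of Section \ref{scn:intersectional} is co-sofic in $\Gamma$
for $p \in \{0,1\}$, and for no $0<p<1$.
\end{theorem}

What LERF does give is the weakest of the three kinds of stability (Proposition \ref{prop:very flexible}).
This has the following consequence, for which we know of no earlier example.

\begin{theorem} \label{thm:flexible}
There exist finitely generated groups that are very flexibly stable but not flexibly stable.
\end{theorem}

All three theorems are deduced in Section \ref{scn:statement} from Theorem \ref{thm:construction}.

\begin{remark}
Our groups are neither finitely presented nor solvable.
We do not settle Question \ref{q:BLT} under either of these additional assumptions.
\end{remark}

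\begin{remark}
Several ingredients are borrowed.
Separating subgroups of free groups by alternating quotients is due to Wilton \cite{Wilton12}.
Joining Schreier graphs while keeping a cycle of prime length, in order to apply Jordan's theorem,
is the technique of Higman and Conder \cite{Conder80}.
Limits of virtually free groups as a source of amenable groups appear in \cite{OOS09},
and LERF groups are built by treating one subgroup at a time in \cite{EJ13}.
Bernoulli IRSs of lamplighter groups were studied in \cite{BGK15}.
\end{remark}

\section{Notation and precise statement of results}
\label{scn:statement}

\subsection{The wreath product and its covers}

All actions are on the right, permutations are composed from left to right, and $g^h = h^{-1} g h$.

Let $A = \Alt(5)$ and $F = A * \langle t \rangle$, where $t$ has infinite order. Write $A_i = A^{t^i}$. For $n \geq 1$ set
$$ V_n = F / \langle\!\langle\, [A_0,A_i] : 1 \leq i \leq n \,\rangle\!\rangle ,
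\qquad \Lambda = F / \langle\!\langle\, [A_0,A_i] : i \geq 1 \,\rangle\!\rangle . $$
Then $\Lambda = L \rtimes \langle t \rangle$ with $L = \bigoplus_{i \in \Z} A_i$.
There are surjections $V_1 \to V_2 \to \cdots \to \Lambda$, and an element of $F$ that is trivial in $\Lambda$
is trivial in $V_n$ for all large $n$.

The group $V_n$ contains $W_n = A_0 \times \cdots \times A_n$.
An action of $V_n$ is called \define{$W$-free} if $W_n$ acts freely.

Since $A$ is non-abelian and simple, every normal subgroup of $L$ is the sum of some of the $A_i$.
Hence a normal subgroup of $\Lambda$ either contains $L$ or meets it trivially.
In particular, every finite index subgroup of $\Lambda$ contains $L$.
Also, no element of $\Lambda \setminus L$ centralizes $A_0$.

\subsection{Intersectional IRS}
\label{scn:intersectional}

We recall the construction from \cite{HY18, RY21}.
Let $K$ be a subgroup with infinitely many conjugates, and let $\|g\|_K$ be the number of conjugates that do not contain $g$.
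Keep each conjugate independently with probability $p \in (0,1)$, and let $H$ be the intersection of those kept.
The law $\lambda_p$ of $H$ is an ergodic IRS, and
\begin{equation} \label{eqn:norm}
\lambda_p ( g \in H ) = (1-p)^{\|g\|_K} .
\end{equation}

We take $K = \bigoplus_{i \neq 0} A_i \leq \Lambda$.
Then $\|g\|_K$ is the number of non-trivial coordinates of $g$ if $g \in L$, and is infinite otherwise.
The limits as $p \to 0$ and $p \to 1$ are $\lambda_0 = \delta_L$ and $\lambda_1 = \delta_{\{1\}}$.
Fix an involution $a \in A$ and put $b = a a^t$. Both are involutions in every $W_n$, and
$$ \|a\|_K = 1 , \qquad \|b\|_K = 2 . $$

\subsection{The groups}

\begin{theorem} \label{thm:construction}
There exist integers $1 \leq n_1 < n_2 < \cdots$ and finite $W$-free $V_{n_i}$-sets $X_i$, with
$|X_1| < |X_2| < \cdots$, on which $V_{n_i}$ acts as $\Alt(X_i)$, such that the following holds.
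Let $\Gamma$ be the image of $F$ in $\Lambda \times \prod_i \Alt(X_i)$. Then:
\begin{itemize}
\item The kernel of $\Gamma \to \Lambda$ is $N = \bigoplus_i \Alt(X_i)$.
\item $\Gamma$ is product separable.
\end{itemize}
Moreover, continuum many different sets $\{ |X_i| : i \geq 1 \}$ occur.
\end{theorem}

This is proved in Section \ref{scn:construction}. For the rest of this section fix such a $\Gamma$.
Let $\widetilde L$ be the preimage of $L$ in $\Gamma$, and let $P_m = \Alt(X_1) \times \cdots \times \Alt(X_m)$.
Since $\Gamma$ contains $N$, the projection $\Gamma \to \Lambda \times P_m$ is onto, with kernel $\bigoplus_{i>m} \Alt(X_i)$.

\begin{proposition} \label{prop:reps}
Every homomorphism $\pi : \Gamma \to \GL_d(\C)$, and hence every homomorphism to a finite group,
factors through $(\Lambda/L) \times P_m$ for some $m$.

Consequently, if $\gamma, \gamma' \in \widetilde L$ have conjugate coordinates in $\Alt(X_i)$ for every $i$, then
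$\pi(\gamma)$ and $\pi(\gamma')$ are conjugate, and $\nu(\gamma \in H) = \nu(\gamma' \in H)$ for every co-sofic IRS $\nu$ of $\Gamma$.
\end{proposition}

\begin{proof}
An elementary abelian $2$-subgroup of $\GL_d(\C)$ has rank at most $d$.
For large $i$ the simple group $\Alt(X_i)$ contains such a subgroup of larger rank, so it lies in $\ker \pi$.
Thus $\pi$ factors through some $\Lambda \times P_m$.
For the same reason $\pi$ is not injective on $L \leq \Lambda \times P_m$, so it is trivial on $L$.
The images of $\gamma, \gamma'$ in $(\Lambda/L) \times P_m$ are conjugate, and therefore so are $\pi(\gamma), \pi(\gamma')$.

An IRS supported on finite index subgroups is a countable convex combination of uniform measures on conjugacy classes.
For the class of $H_0$, the probability that $\gamma \in H$ is the proportion of cosets of $H_0$ fixed by $\gamma$.
This is the same for $\gamma$ and $\gamma'$. The equality passes to weak$^*$ limits, since the event $\{\gamma \in H\}$ is clopen.
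\end{proof}

\begin{lemma} \label{lem:cycle type}
If the image of $\gamma \in \widetilde L$ in $L$ has order $d>1$, then for all large $i$ every cycle of $\gamma$ on $X_i$ has length $d$.
Any two permutations in $\Alt(X_i)$ with this cycle type are conjugate in $\Alt(X_i)$.
The elements $a,b \in \Gamma$ have conjugate coordinates in $\Alt(X_i)$ for every $i$.
\end{lemma}

\begin{proof}
Lift $\gamma$ to $F$. In $\Lambda$ the lift is conjugate to an element of $A_0 \times \cdots \times A_n$ of order $d$, for some $n$.
The same then holds in $V_{n_i}$ for all large $i$, and $W_{n_i}$ acts freely on $X_i$.

Since $d \leq 30$ and $|X_i| \geq 60^2$, a permutation of this type has at least two cycles.
It commutes with an odd permutation: one of its cycles if $d$ is even, and the exchange of two of its cycles if $d$ is odd.
So its conjugacy class in $\Sym(X_i)$ is a single class in $\Alt(X_i)$.
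Finally, $a$ and $b$ are involutions in $W_{n_i}$ for every $i$.
\end{proof}

By \eqref{eqn:norm} we have $\lambda_p(a \in H) = 1-p$ and $\lambda_p(b \in H) = (1-p)^2$.
So the last two results already show that the pull-back of $\lambda_p$ is not co-sofic for $0<p<1$.
Instability then follows from the criterion of \cite{BLT19}. We give a direct argument, which also covers the other notions.

\begin{proof}[Proof of Theorem \ref{thm:main}]
The group $\widetilde L$ is an extension of locally finite groups, so it is locally finite, and $\Gamma / \widetilde L \cong \Z$.
Product separability is part of Theorem \ref{thm:construction}.
By Proposition \ref{prop:reps}, the non-abelian finite simple quotients of $\Gamma$ are exactly the groups $\Alt(X_i)$.
So we obtain continuum many isomorphism classes.

Let $\Xi$ be the $A$-set made of one regular orbit and $60$ fixed points. For $m \geq 2$ let $\Omega_m = \Xi^{\Z/m}$.
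Let $A$ act on coordinate $0$, and let $t$ shift the coordinates, so that $A_i$ acts on coordinate $i$.
This is an action of $V_{m-1}$. A word that is trivial in $\Gamma$ is trivial in $V_{m-1}$ for all large $m$.
So $(\Omega_m)_m$ is an asymptotic action of $\Gamma$, with $S = (A \setminus \{1\}) \cup \{t\}$.
The proportion of points of $\Omega_m$ fixed by $a$ is $\frac12$, and the proportion fixed by $b$ is $\frac14$.

In a correction with $|\Omega'_m|/|\Omega_m| \to 1$, any given word acts in the same way on $\Omega_m$ and $\Omega'_m$
outside $o(|\Omega_m|)$ points. So the proportions of points of $\Omega'_m$ fixed by $a$ and $b$ would tend to $\frac12$ and $\frac14$.
But these proportions are equal, by Proposition \ref{prop:reps} and Lemma \ref{lem:cycle type}.
Thus $\Gamma$ is not flexibly stable, and so not permutation stable.

Finally, view the $\Omega_m$ as unitary representations of $\F_S$. The relations of $\Gamma$ eventually hold in them,
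and the normalized traces of $a$ and $b$ are $\frac12$ and $\frac14$.
In any finite-dimensional representation of $\Gamma$ these two traces are equal.
The normalized trace of a given word is Lipschitz in the generators for the normalized Hilbert--Schmidt distance,
uniformly in the dimension. So $\Gamma$ is not Hilbert--Schmidt stable.
\end{proof}

\subsection{Co-sofic IRSs}

\begin{proof}[Proof of Theorem \ref{thm:IRS}]
The subgroups of $\Gamma$ containing $\widetilde L$ are normal, and each is a limit of finite index normal subgroups.
We claim that the kernels of $\Gamma \to \Alt(X_i)$ converge to $N$.
An element of $N$ acts trivially on $X_i$ for all large $i$.
An element of $\widetilde L \setminus N$ acts non-trivially for all large $i$, by Lemma \ref{lem:cycle type}.
So does an element outside $\widetilde L$, because its commutator with $a$ lies in $\widetilde L \setminus N$.
This proves the claim. The co-sofic IRSs form a closed convex set, so the stated condition is sufficient.

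Conversely, suppose the pull-back of $\nu$ is co-sofic. Write $\varphi(g) = \nu(g \in H)$ for $g \in L$,
and $\beta = \nu(L \leq H)$.
Let $g,g' \in L$ have the same order. By Lemma \ref{lem:cycle type}, lifts of $g$ and $g'$ have conjugate coordinates for all large $i$.
Multiplying by elements of $N$, we can make their other coordinates trivial.
By Proposition \ref{prop:reps}, $\varphi(g) = \varphi(g')$.

For a finite set $I \subset \Z$ let $L_I = \prod_{i \in I} A_i$.
On $L_I$, the function $\varphi$ is the expectation of the normalized permutation character of $L_I$ on the cosets of $H \cap L_I$.
So it is, in a unique way, a convex combination of products $\prod_{i \in I} \psi_i$ of normalized irreducible characters of $A$.
These decompositions are consistent and shift invariant. Thus they define a stationary process $(\psi_i)_{i \in \Z}$.
Comparing coefficients of the trivial character and letting $I$ increase to $\Z$ gives
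$$ \mathbb{P} [ \text{all $\psi_i$ are trivial} ] = \E_\nu \Big[ \frac{1}{[L : H \cap L]} \Big] . $$
If $[L : H \cap L] < \infty$, then $H$ contains a finite index normal subgroup of $L$, so the set $\{ i : A_i \not\leq H \}$ is finite.
The law of this set is shift invariant, so it is almost surely empty when finite.
Hence the right-hand side above equals $\beta$.

Fix $1 \neq x \in A$. There is $c<1$ with $|\psi(x)| \leq c$ for every non-trivial normalized irreducible character $\psi$,
as $A$ is non-abelian and simple. The element $\prod_{i \in I} x^{t^i}$ has the same order as $x$, so for $I \neq \emptyset$
$$ \varphi(x) = \E \prod_{i \in I} \psi_i(x) \leq \E \, c^{\# \{ i \in I \,:\, \psi_i \text{ is non-trivial} \}} . $$
By stationarity, almost surely either no $\psi_i$ is non-trivial or infinitely many are.
Letting $I$ increase to $\Z$ gives $\varphi(x) \leq \beta$, and so $\varphi(x) = \beta$.
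Every element of $L$ of prime order has the order of some such $x$.
Thus, almost surely, either $L \leq H$ or $H \cap L = \{1\}$.

In the second case $H$ is cyclic. There are only countably many cyclic subgroups, and an atom of $\nu$ has a finite index normalizer.
This normalizer contains $L$, so $[H,L] \leq H \cap L = \{1\}$, which forces $H = \{1\}$.
\end{proof}

\subsection{Very flexible stability}

The next proposition, together with Theorem \ref{thm:main}, proves Theorem \ref{thm:flexible}.
It is a variation on the hyperfiniteness argument of \cite{BLT19}, and we claim no novelty for it.

\begin{proposition} \label{prop:very flexible}
A finitely generated amenable LERF group $G$ is very flexibly stable.
\end{proposition}

\begin{proof}
Let $(\Omega_m)_m$ be an asymptotic action. Let $\delta_m$ be the infimum, over finite $G$-sets containing $\Omega_m$,
of the proportion of points of $\Omega_m$ at which some generator acts differently. We must show that $\delta_m \to 0$.
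It suffices to do so along any subsequence on which the law of the stabilizer of a uniform point of $\Omega_m$ converges.
The limit $\nu$ is an IRS of $\F_S$ that is pulled back from $G$.

Every IRS is the stabilizer distribution of a probability measure preserving action \cite{AGV14},
and such actions of amenable groups are hyperfinite \cite{OW80}.
By Schramm's theorem \cite{Schramm08}, finite graphs of bounded degree with a hyperfinite local limit form a hyperfinite sequence.
That is, for $\eps>0$ there is $k$ such that removing at most $\eps |\Omega_m|$ edges from the Schreier graph of $\Omega_m$
leaves components with at most $k$ vertices.

Call $x \in \Omega_m$ good if its stabilizer contains the same words of length at most $2k+1$ as some subgroup $H \leq G$.
By convergence to $\nu$, the proportion of good points tends to $1$.
We may take $H$ of finite index: use LERF to separate the subgroup generated by the elements of $H$ of length at most $2k+1$
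from the finitely many other elements of length at most $2k+1$.
So a component containing a good point embeds, as a labeled graph, in a finite $G$-set.
Take the disjoint union of these $G$-sets, one for each such component, and let $G$ fix the points of the other components.
This shows that $\delta_m \leq \eps + o(1)$.
\end{proof}

\section{Separation in alternating quotients}
\label{scn:construction}

\subsection{Schreier graphs of the covers}

Fix $n \geq 1$ and write $V = V_n$ and $W = W_n$.
Let $W_- = A_0 \times \cdots \times A_{n-1}$, and let $\theta : W_- \to W$ be the shift that sends $A_i$ to $A_{i+1}$.
Then $V$ is the HNN extension of $W$ with the relations $w^t = \theta(w)$ for $w \in W_-$.
It acts cocompactly on a $120$-regular tree with finite stabilizers, so it has a finite index free subgroup
of finite rank at least $2$ \cite{Serre80}.

An action of $V$ on $X$ is the same as an action of $W$ together with a permutation $\tau$ of $X$, the action of $t$, such that
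\begin{equation} \label{eqn:intertwine}
(x w) \tau = (x \tau) \theta(w) \qquad \text{for all } x \in X , \ w \in W_- .
\end{equation}
In a $W$-free action we call the $W$-orbits \define{cells} and the $W_-$-orbits \define{bundles}.
Each cell consists of $60$ bundles. A \define{$t$-edge} is a pair $(x, x\tau)$, and it belongs to the bundle of $x$.
Finite transitive $W$-free actions exist: take $V/M$ for a torsion-free normal subgroup $M$ of finite index.

\subsection{Products of subgroups}

We use the theorem of Ribes and Zalesskii \cite{RZ93} that finitely generated free groups are product separable.
We also need to know that products of infinite index subgroups are small.
The facts in this subsection are standard, and we include the proofs.

\begin{lemma} \label{lem:forbidden}
Let $K$ be a finitely generated subgroup of infinite index in a free group of finite rank at least $2$.
Then some reduced word is not a subword of any reduced word representing an element of $K$.
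\end{lemma}

\begin{proof}
Let $\Delta$ be the Stallings graph of $K$ \cite{Stallings83}. It is finite, connected and folded,
and the reduced words in $K$ label closed paths in it.
Suppose that every reduced word can be read from some vertex of $\Delta$.
Choose a non-empty reduced word $y$ that can be read from as few vertices as possible, and let $v$ be the endpoint of one such reading.
By minimality, $z$ can be read from $v$ whenever $yz$ is reduced.

Let $R$ be the set of endpoints of these readings, including $v$.
Every vertex of $R$ has an incoming and an outgoing edge of each label.
The only edge that can join $R$ to its complement is the last edge of the reading of $y$.
But for each label, as many edges leave $R$ as enter it. So there is no such edge, and $R$ contains all vertices.
Then $\Delta$ is the full Schreier graph of $K$, so $K$ has finite index, a contradiction.
\end{proof}

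\begin{lemma} \label{lem:products}
Let $U$ have a finite index free subgroup of finite rank at least $2$.
Let $\Pi = H_1 \cdots H_r$ be a product of finitely generated subgroups of $U$. Then $\Pi$ is profinitely closed.

If all the $H_j$ have infinite index, then for every $\eps>0$ there is a finite index subgroup $M \lhd U$ with $|\Pi M / M| < \eps |U/M|$.
The same inequality then holds for every finite index normal subgroup contained in $M$.
\end{lemma}

\begin{proof}
Let $U_0 \lhd U$ be free and of finite index. Each $H_j$ is a finite union of cosets of $H_j \cap U_0$.
So $\Pi$ is a finite union of sets $u K_1 \cdots K_r$, where $u \in U$ and $K_j \leq U_0$ is a conjugate of $H_j \cap U_0$.
These sets are closed by \cite{RZ93}.

The ratio $|\Pi M/M| / |U/M|$ does not increase when $M$ shrinks. Suppose it is at least $\eps$ for every $M$.
Then the closure $\overline \Pi$ in the profinite completion of $U$ has positive Haar measure.
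By the Steinhaus--Weil theorem, $\overline \Pi \, \overline \Pi^{-1}$ is a neighborhood of $1$.
By compactness this set is the closure of $\Pi \Pi^{-1}$, and $\Pi \Pi^{-1}$ is closed in $U$ by the first part.
So $\Pi \Pi^{-1}$ contains a finite index subgroup of $U$.
It follows that $U_0$ is covered by finitely many sets $u K_1 \cdots K_{2r}$, where $u \in U_0$ and
the $K_j$ are finitely generated subgroups of infinite index in $U_0$.

By Lemma \ref{lem:forbidden}, there is a reduced word $y$ that is not a subword of any element of any of these finitely many $K_j$:
take a reduced word containing a forbidden word for each of them.
The reduced form of $u k_1 \cdots k_{2r}$ is a concatenation of one subword of each of the $2r+1$ factors.
So it contains at most $|u| + 2r$ disjoint copies of $y$.
But $U_0$ has reduced words containing arbitrarily many disjoint copies of $y$, a contradiction.
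\end{proof}

\subsection{Gluing graphs}

The next lemma says that a finite Schreier graph of $V$, opened at a single bundle, can be completed to an alternating one.

\begin{lemma} \label{lem:gluing}
Let $Y$ be a finite transitive $W$-free $V$-set, and let $O$ be a bundle of $Y$.
Then there are arbitrarily large finite $W$-free $V$-sets $X$, containing $Y$ as a subset, such that:
\begin{itemize}
\item The action of $W$ on $Y$, and the action of $t$ on $Y \setminus O$, are unchanged.
\item The image of $V$ in $\Sym(X)$ is $\Alt(X)$.
\end{itemize}
\end{lemma}

We postpone the proof to Section \ref{scn:proof of gluing}, and first apply the lemma to separation.
The finite group $P$ below will hold the quotients chosen at earlier stages.

\begin{lemma} \label{lem:separation}
Let $P$ be a finite group. Let $\Pi = H_1 \cdots H_r$ be a product of finitely generated subgroups of infinite index in $P \times V$,
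and let $g \in (P \times V) \setminus \Pi$.
Then there are arbitrarily large finite $W$-free $V$-sets $X$, on which $V$ acts as $\Alt(X)$,
such that the image of $g$ in $P \times \Alt(X)$ is not in the image of $\Pi$.
\end{lemma}

\begin{proof}
Fix a finite symmetric generating set for each $H_j$.
Write the $V$-coordinates of these generators, and of $g$, as words in $W \cup \{t^{\pm 1}\}$.
Let $C \geq 1$ bound the total length of these words.
The projection $\Pi_V$ of $\Pi$ to $V$ is a product of finitely generated subgroups of infinite index.
By Lemma \ref{lem:products}, applied to $P \times V$ and to $V$, there is a torsion-free finite index subgroup $M \lhd V$ with
$$ g \notin (\{1\} \times M) \Pi \qquad \text{and} \qquad C \, |\Pi_V M / M| < |V/M| \,/\, |W_-| . $$

Let $Y = V/M$, with root $o = M$. Follow each of the chosen words from each point of $o \Pi_V$.
These paths use at most $C |\Pi_V M/M|$ of the $t$-edges, in either direction, while $Y$ has $|V/M|/|W_-|$ bundles.
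So there is a bundle $O$ none of whose $t$-edges is used.
Apply Lemma \ref{lem:gluing} to $Y$ and $O$, obtaining $X$. All the above paths are unchanged in $X$.

The group $P \times V$ acts on $P \times Y$ and on $P \times X$. Let $z = (1,o)$, and let $Z_j = z H_1 \cdots H_j$, computed in $P \times Y$.
The set $Z_j$ is $H_j$-invariant and is contained in $P \times o\Pi_V$.
So the generators of $H_j$ act on it in the same way in both actions.
By induction on $j$, we get the same set $Z_j$ when computing in $P \times X$. The point $zg$ is also the same in both.
The stabilizer of $z$ in the action on $P \times Y$ is $\{1\} \times M$, so $zg \notin Z_r$.
Hence $zg \notin z \Pi$ in $P \times X$. This last action factors through $P \times \Alt(X)$.
\end{proof}

\subsection{Intersecting the normal cores}

\begin{proof}[Proof of Theorem \ref{thm:construction}]
A \define{task} is a tuple $(H_1, \ldots, H_r ; g)$, where $r \geq 1$, the $H_j$ are finitely generated subgroups of $F$, and $g \in F$.
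Enumerate the countably many tasks.

We choose $n_i$ and $X_i$ inductively, so that $F$ maps onto $P_m = \prod_{i \leq m} \Alt(X_i)$ for each $m$.
Start with $P_0 = \{1\}$ and $n_0 = 0$. Given $P_m$, choose $n_{m+1} > \max \{ n_m , |P_m| \}$, and put
$$ U_m = P_m \times V_{n_{m+1}} . $$

We claim that the diagonal map $F \to U_m$ is onto.
By Goursat's lemma it suffices to show that any common quotient $Q$ of the two factors is trivial.
The image of $t$ in $Q$ has some order $d \leq |P_m| < n_{m+1}$.
So the images of $A_0$ and $A_d$ both coincide and commute. Since $A$ is perfect, they are trivial, and $Q$ is cyclic.
But $Q$ is a quotient of the perfect group $P_m$. This proves the claim.

Now consider the image in $U_m$ of task number $m+1$.
If all its subgroups have infinite index and $g$ is not in their product, choose $X_{m+1}$ by Lemma \ref{lem:separation}.
Otherwise, let $X_{m+1}$ be any $V_{n_{m+1}}$-set given by Lemma \ref{lem:gluing}.
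In both cases take $X_{m+1}$ larger than all earlier $X_i$.
Then $U_m$, and hence $F$, maps onto $P_{m+1}$, and the induction continues.

Let $\Gamma$ be as in the statement. The group $\Lambda$ and all $\Alt(X_i)$ with $i>m$ are quotients of $V_{n_{m+1}}$, compatibly with the maps from $F$.
So $F \to \Gamma$ factors through $U_m$, for every $m$.
The subgroup $P_m \times \{1\}$ of $U_m$ maps onto $\bigoplus_{i \leq m} \Alt(X_i)$.
Thus $N \leq \Gamma$, and $N$ maps trivially to $\Lambda$.
Conversely, an element of $F$ that is trivial in $\Lambda$ is trivial in $V_{n_i}$ for all large $i$, so its image in $\Gamma$ lies in $N$.
This identifies the kernel.

Next let $H_1, \ldots, H_r \leq \Gamma$ be finitely generated, and let $g \in \Gamma \setminus H_1 \cdots H_r$.
If some $H_j$ has finite index, then the product is a union of cosets of the normal core of $H_j$, so it is closed.
Otherwise, lift these data to a task, say number $m+1$.
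Since $\Gamma$ is a quotient of $U_m$, the images of the lifted subgroups in $U_m$ have infinite index,
and the lift of $g$ is not in their product there.
So $X_{m+1}$ was chosen by Lemma \ref{lem:separation}, and the finite quotient $P_{m+1}$ of $\Gamma$ separates $g$ from $H_1 \cdots H_r$.
Thus $\Gamma$ is product separable.

At every stage there are at least two possible values of $|X_{m+1}|$.
Since the sizes increase, different sequences of sizes give different sets $\{ |X_i| : i \geq 1 \}$. So continuum many sets occur.
\end{proof}

\section{Proof of Lemma \ref{lem:gluing}}
\label{scn:proof of gluing}

We glue $Y$ to a long loop of cells, in such a way that $t$ has a cycle of prime length containing most of the points.
The difficulty is that \eqref{eqn:intertwine} allows us to modify $\tau$ only on entire bundles.
So we first show that, along a long loop, we can still steer individual points.

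Write elements of $W$ as $x = (x_0, \ldots, x_n)$ with $x_i \in A$, and let $W$ act on itself by right multiplication.
The rotation
$$ (x_0, \ldots, x_n) \rho = (x_n, x_0, \ldots, x_{n-1}) $$
satisfies \eqref{eqn:intertwine}. Let $B \leq \Sym(W)$ be the group of permutations that commute with the action of $W_-$.
Then $\beta \rho$ satisfies \eqref{eqn:intertwine} for every $\beta \in B$.

\begin{lemma} \label{lem:even}
In every finite $W$-free action, $V$ acts by even permutations.
\end{lemma}

\begin{proof}
The group $W$ is perfect, so it acts by even permutations.
The rotation $\rho$ is a product of exchanges of two coordinates.
Each exchange consists of $60^{n-1} \binom{60}{2}$ transpositions, an even number, so $\rho$ is even.

Identify each cell with $W$, and let $\tau_0$ act as $\rho$ on each cell.
By \eqref{eqn:intertwine}, $\tau \tau_0^{-1}$ commutes with $W_-$.
The centralizer of a free $W_-$-action is generated by left multiplications on single orbits and by equivariant exchanges of two orbits.
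The former are even because $W_-$ is perfect, and the latter because $|W_-|$ is even. So $\tau$ is even.
\end{proof}

The following uses the commutator trick familiar from Barrington's theorem \cite{Barrington89}.

\begin{lemma} \label{lem:gates}
The subgroup $R \leq \Sym(W)$ generated by the conjugates $\rho^j B \rho^{-j}$, $j \in \Z$, contains $\Alt(W)$.
\end{lemma}

\begin{proof}
Let $\sigma$ be a permutation of the $60$-element set $A$.
For a coordinate $i$, a set $J$ of other coordinates, and $z \in A^J$, let $T(\sigma, i, J, z)$ be the permutation of $W$
that applies $\sigma$ to $x_i$ if $x|_J = z$, and fixes $x$ otherwise.

The group $B$ contains every permutation of the last coordinate.
It also contains $T(\sigma, i, \{n\}, z)$ whenever $i<n$ and $\sigma$ is a left multiplication.
Conjugation by $\rho$ relabels the coordinates cyclically. So $R$ contains every permutation of any one coordinate,
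and it contains $T(\sigma, i, \{j\}, z)$ for all $i \neq j$ and all left multiplications $\sigma$.

For fixed $i,j,z$, the set of $\sigma$ with $T(\sigma,i,\{j\},z) \in R$ is therefore a non-trivial normal subgroup of $\Sym(A)$.
So it contains $\Alt(A)$. For disjoint $J, J'$ we have
$$ \big[ T(\sigma,i,J,z) , T(\sigma',i,J',z') \big] = T \big( [\sigma,\sigma'], i, J \cup J', (z,z') \big) . $$
Since $\Alt(A)$ is perfect, induction on $|J|$ gives $T(\sigma,i,J,z) \in R$ for all even $\sigma$ and all $J$.
Take $J$ to be all coordinates other than $i$. We find that $R$ contains every $3$-cycle whose points differ only in coordinate $i$, for each $i$.
The supports of these $3$-cycles form a connected hypergraph on $W$, so they generate $\Alt(W)$.
\end{proof}

We need one operation on $W$-free actions.
Let $y, y'$ lie in different bundles. Let $\iota$ exchange $yw$ with $y'w$ for every $w \in W_-$, and fix all other points.
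Since $\iota$ commutes with $W_-$, the permutation $\iota \tau$ again satisfies \eqref{eqn:intertwine}.
We call the replacement of $\tau$ by $\iota \tau$ \define{gluing at $(y,y')$}.
It changes the action of $t$ only on the bundles of $y$ and $y'$.

\begin{proof}[Proof of Lemma \ref{lem:gluing}]
Choose two bundles $O_1, O_2 \subset W$ and points $y_1 \in O_1$, $y_2 \in O_2$. Put
$$ \Sigma = \big( W \setminus (O_1 \cup O_2) \big) \cup \{y_1\} , \qquad k = |\Sigma| = 58 \cdot 60^n + 1 . $$
Let $\mu$ be a $k$-cycle with support $\Sigma$. As $k$ is odd, $\mu \in \Alt(W)$.

\smallskip
{\em The loop.}
Let $\ell$ be a multiple of $n+1$, and let $\beta_0, \ldots, \beta_{\ell-1} \in B$.
Make $W \times \Z/\ell$ into a $W$-free $V$-set by letting $W$ act on the first coordinate and setting
$$ (x,j) \tau = (x \beta_j \rho , \, j+1) . $$
Identify $W$ with the cell $W \times \{0\}$. Since $\rho^\ell = 1$, the first return map of $\tau$ to this cell is
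$$ \beta_0 \rho \beta_1 \rho \cdots \beta_{\ell-1} \rho
= \beta_0 \, (\rho \beta_1 \rho^{-1}) \cdots (\rho^{\ell-1} \beta_{\ell-1} \rho^{-(\ell-1)}) . $$
By Lemma \ref{lem:gates}, $\mu$ is a product of elements of the groups $\rho^j B \rho^{-j}$, and these groups depend only on $j$ modulo $n+1$.
So for every large enough multiple $\ell$ of $n+1$ we can make the return map equal to $\mu$, taking the unused $\beta_j$ to be trivial.
Then $t$ has a cycle of length $k \ell$, which meets $O_1 \cup O_2$ only at $y_1$.

\smallskip
{\em One more cell.}
Add a new copy of $W$, on which $t$ acts as $\rho$. Its identity element $e$ is fixed by $t$. Glue at $(y_1,e)$.
Now $t$ sends $y_1$ to $e$, and sends $e$ to the former image of $y_1$. The rest of our cycle is unchanged.
So its length is now $k\ell+1$, and it still avoids $O_2$.

\smallskip
{\em Attaching $Y$.}
Add $Y$, and glue at $(y_2, y)$ for some $y \in O$. This does not affect the cycle.
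Call the resulting $W$-free $V$-set $X$. It satisfies the first requirement of the lemma, and
$$ |X| = |W| (\ell+1) + |Y| . $$

To see that $X$ is transitive, consider the graph whose vertices are the cells, with one edge for each bundle,
going from the cell of the bundle to the cell of its image under $t$.
The cells of the loop are still connected, since only two of the $60$ edges out of cell $0$ were changed.
The extra cell is attached to the loop.
The graph of $Y$ was connected. It has lost one edge, and both ends of that edge are now attached to the loop.
So the whole graph is connected.

\smallskip
{\em The permutation group.}
By Dirichlet's theorem there are arbitrarily large multiples $\ell$ of $n+1$ for which $q = k\ell+1$ is prime.
Since $k > \frac{58}{60} |W|$ and the cycle avoids $Y$, for large such $\ell$ we have
$$ \tfrac12 |X| < q \leq |X| - 3 . $$
All other cycles of $t$ are shorter than $q$, so some power of $t$ is a $q$-cycle.
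A non-trivial block system would have fewer than $q$ blocks, each with fewer than $q$ points.
An element of prime order $q$ would then fix every block and act trivially on it. So the action is primitive.

Jordan's theorem \cite[Theorem 3.3E]{DM96} states that a primitive group on $X$ containing a cycle of prime length at most $|X|-3$ contains $\Alt(X)$.
By Lemma \ref{lem:even}, the image of $V$ is exactly $\Alt(X)$.
\end{proof}

\end{document}
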